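\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\be}{{\bf e}}

\begin{document}
\title[Determinants and the Finslerian Gauss-Bonnet-Chern formula]
{Determinants and a Short Proof of the Intrinsic Gauss-Bonnet-Chern Formula
for Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the intrinsic Gauss-Bonnet-Chern formula of Feng and Li
for Finsler manifolds. Superconnections are replaced by the determinant of the
curvature, and the formula follows from the Poincar\'e-Hopf theorem and Stokes'
theorem for one closed form. We also correct a binomial coefficient in the
original statement.
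\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Chern's proof \cite{Chern1} of the formula
\[
\chi(M)=\left(\frac{-1}{2\pi}\right)^n\int_M{\rm Pf}(R^{TM})
\]
for a closed oriented Riemannian manifold of dimension $2n$ has two steps. First,
the Pfaffian is given an explicit primitive on the unit sphere bundle. Then
Stokes' theorem moves the integral to the zeros of a vector field, where it counts
their indices. The vector field does not appear in the result.

The curvature of a Finsler metric lives on the unit sphere bundle $\pi:SM\to M$,
so one has to find a way of bringing it down to $M$. Lichnerowicz \cite{Lich}
pulled it back by a normalized vector field and obtained a formula for a special
class of metrics. Bao and Chern \cite{BaoChern} treated all metrics whose unit
spheres have constant volume. Lackey \cite{La} and Z.~Shen removed this
restriction, and Zhao \cite{Zhao} gave a simple proof of a formula of the same
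kind. In these results the vector field stays in the integrand, and Y.~Shen asked
whether it can be avoided (see \cite{FL} for the history).

Feng and Li \cite{FL} answered the question by integrating along the fibres of
$SM$. We prove their main theorem in the following form, where $C_a^b=\binom ab$.

\begin{theo}\label{main}
Let $F$ be any Finsler metric on a closed oriented manifold $M$ of dimension $2n$.
Let $\varpi$ be the matrix of its Chern connection in local coordinates, let
$R^{\Ch}=R+P$ be the usual splitting of the curvature, and let $\Upsilon$, $\Xi$
be the forms \eqref{UXF}. Then the expression
\begin{equation}\label{GBC}
\begin{split}
e(TM,\nabla^{\Ch})=\frac{1}{(2\pi)^{2n}(2n)!}\bigg\{
&\sum_{k=1}^n(-1)^kC_{2n}^{2k}C_{2k-1}^{k-1}\int_{SM/M}
\delta^{i_1\ldots i_{2n}}_{j_1\ldots j_{2n}}R_{i_1}^{j_1}\cdots R_{i_k}^{j_k}\\
&\quad\cdot P_{i_{k+1}}^{j_{k+1}}\cdots P_{i_{2n-k}}^{j_{2n-k}}
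\Upsilon_{i_{2n-k+1}}^{j_{2n-k+1}}\cdots\Upsilon_{i_{2n-1}}^{j_{2n-1}}
\Xi_{i_{2n}}^{j_{2n}}\\
&+\int_{SM/M}\delta^{i_1\ldots i_{2n}}_{j_1\ldots j_{2n}}
P_{i_1}^{j_1}\cdots P_{i_{2n-1}}^{j_{2n-1}}\varpi_{i_{2n}}^{j_{2n}}\bigg\}
\end{split}
\end{equation}
defines a global $2n$-form on $M$, and
\[
\chi(M)=\int_Me(TM,\nabla^{\Ch}).
\]
\end{theo}

Formula \eqref{GBC} differs from \cite[Theorem 1]{FL} in one coefficient: we have
$C_{2k-1}^{k-1}$ where $C_{2k-2}^{k-1}$ is printed. (We quote the arXiv version
throughout.) The two formulas agree for surfaces. For $n\ge2$ the printed one is
false: on the round sphere $S^{2n}$ it gives $2n/(2n-1)$ instead of $2$. The cause
is a miscount in the final expansion in \cite{FL}. The supertrace formula of
\cite[Lemma 3]{FL}, when expanded in full, is exactly \eqref{GBC}.

The proof in \cite{FL}, which is the only earlier one that we know, uses the
superconnection formalism of Mathai and Quillen \cite{MQ} in the version of Feng
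and Zhang \cite{FZ}. It starts from Chern's Riemannian formula and a Gaussian
integral of Clifford supertraces. It then passes through three transgressions, a
decay estimate, a large-parameter limit and an expansion of supertraces in
coordinates.

Our proof consists of Chern's two steps, carried out on the total space $TM$ with
the determinant in place of the Pfaffian. The determinant is invariant under the
full linear group, so it does not matter that the Chern connection fails to
preserve a metric. We write down one closed $(4n-1)$-form on $TM$ minus finitely
many points. Its integral over $SM$ is $(2\pi)^{2n}\int_Me(TM,\nabla^{\Ch})$, and
its integral around each point is $(2\pi)^{2n}$ times the index of a vector field.
There are no superconnections, limits or estimates, and the Riemannian formula is
not used. We assume only the structure equations of the Chern connection, the
Morse lemma with the existence of Morse functions, and the theorems of Stokes and
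Poincar\'e-Hopf. The second theorem of \cite{FL}, a formula of Lichnerowicz type,
is not considered here.

Several ingredients are borrowed. Lemma \ref{trans} is a version of the classical
transgression of the top Chern form \cite{Chern2,BottChern}; see \cite{Be,HL} for
closely related constructions. Lemma \ref{local} is the normalization of the
Bochner-Martinelli kernel. Perturbing the tautological section by $\sqrt{-1}$
times a vector field is modelled on a familiar deformation of the symbol of the de
Rham operator (cf.\ \cite{At,Wi}). From \cite{FL} we take the cut-off extension of
the Chern connection, the counting of horizontal and vertical degrees, and the
argument of Lemma \ref{fibre}. All of these are proved below in the form needed.
Our contribution is to combine them into a direct proof of \eqref{GBC}.

Section 1 contains the transgression formula and its local integral. Theorem
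\ref{main} is proved in Section 2. Section 3, which is not needed for the proof,
checks the coefficient independently on round spheres and explains the discrepancy
with \cite{FL}.

\section{Determinants and a transgression formula}

In this section $E$ is a complex vector bundle of rank $m$ over a manifold, with a
connection $\nabla$ of curvature $\Omega$. The induced covariant exterior
derivatives are also denoted by $\nabla$. The matrix of an endomorphism in a local
frame is defined by $Be_i=B_i^je_j$. Repeated indices are summed.

\subsection{Mixed determinants}
Let $B_1,\ldots,B_m$ be ${\rm End}(E)$-valued forms, at most one of which has odd
degree. With $\delta$ the generalized Kronecker symbol, put
\begin{equation}\label{D}
D(B_1,\ldots,B_m)=\frac1{m!}\,\delta^{i_1\ldots i_m}_{j_1\ldots j_m}
(B_1)_{i_1}^{j_1}\wedge\cdots\wedge(B_m)_{i_m}^{j_m}.
\end{equation}
This is the polarization of the determinant, so it is symmetric and independent of
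the frame. Inside $D$, the symbol $B^k$ stands for $k$ arguments equal to $B$. Thus
$D(B^m)=\det B$ for $B$ of even degree.

The symbol $\delta$ is alternating in its upper indices and in its lower indices.
This gives the following rule.
\begin{itemize}
\item[(A)] $D$ vanishes if two of its arguments have the form $\sigma_i\xi^j$ and
$\sigma_i\eta^j$ with the same section $\sigma$ of $E^*$, or the form $s^j\xi_i$
and $s^j\eta_i$ with the same section $s$ of $E$.
\end{itemize}

For an ${\rm End}(E)$-valued one-form $B$, the connection $\nabla_t=\nabla-tB$ has
curvature
\[
\Omega_t=\Omega-t\nabla B+t^2B\wedge B .
\]
Since $\frac{d}{dt}\Omega_t=-\nabla_tB$ and $\nabla_t\Omega_t=0$, we have
\[
\frac{d}{dt}\det\Omega_t=-mD(\Omega_t^{m-1},\nabla_tB)=-m\,dD(\Omega_t^{m-1},B).
\]
Integration gives the usual Chern-Weil identity
\begin{equation}\label{CW}
\det\Omega-\det\Omega_1=m\,d\int_0^1D(\Omega_t^{m-1},B)\,dt .
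\end{equation}

\subsection{A primitive of the determinant}
Let $s$ and $\sigma$ be sections of $E$ and $E^*$ with $\sigma(s)=1$. Define
\begin{equation}\label{UX}
\Upsilon_i^j=(\nabla\sigma)_i\wedge(\nabla s)^j,\qquad
\Xi_i^j=\sigma_i(\nabla s)^j-s^j(\nabla\sigma)_i,
\end{equation}
and
\begin{equation}\label{Pi}
\Pi(\nabla,s,\sigma)=\frac12\sum_{k=1}^m(-1)^kC_m^k\,
D(\Omega^{m-k},\Upsilon^{k-1},\Xi).
\end{equation}
This construction commutes with restriction to submanifolds.

\begin{lem}\label{trans}
One has $d\,\Pi(\nabla,s,\sigma)=-\det\Omega$.
\end{lem}

\begin{proof}
We apply \eqref{CW} to each of the two summands of $\Xi$.

First take $B_i^j=\sigma_i(\nabla s)^j$. Then $(\nabla-B)s=0$. In a frame
containing $s$ the matrix $\Omega_1$ has a zero column, so $\det\Omega_1=0$.
Moreover,
\[
(\nabla B)_i^j=\Upsilon_i^j+\sigma_i(\nabla^2s)^j,\qquad
(B\wedge B)_i^j=\sigma_i\,B^j_k\wedge(\nabla s)^k .
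\]
Hence both $B$ and $\Omega_t-(\Omega-t\Upsilon)$ have the form $\sigma_i\xi^j$. By
(A) and \eqref{CW},
\begin{equation}\label{half}
\det\Omega=m\,d\int_0^1D\big((\Omega-t\Upsilon)^{m-1},B\big)\,dt .
\end{equation}

Next take $B_i^j=-s^j(\nabla\sigma)_i$. Now $\sigma$ is parallel for the dual of
$\nabla-B$, because $(\nabla\sigma)_i+\sigma_jB_i^j=0$. So again
$\det\Omega_1=0$. Moreover,
\[
(\nabla B)_i^j=\Upsilon_i^j-s^j(\nabla^2\sigma)_i,\qquad
(B\wedge B)_i^j=-s^j(\nabla\sigma)_k\wedge B_i^k .
\]
Hence both $B$ and $\Omega_t-(\Omega-t\Upsilon)$ have the form $s^j\xi_i$, and
\eqref{half} holds for this $B$ too.

Averaging the two identities and using $\frac mkC_{m-1}^{k-1}=C_m^k$, we get
\[
\det\Omega=\frac m2\,d\int_0^1D\big((\Omega-t\Upsilon)^{m-1},\Xi\big)\,dt
=-d\,\Pi(\nabla,s,\sigma).\qedhere
\]
\end{proof}

\begin{lem}\label{local}
Let $m=2n$, and let $\mathbb B$ be the ball $|x|^2+|y|^2\le r^2$ in
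$\mathbb R^m\times\mathbb R^m$, oriented by
$dx\,dy=dx^1\wedge\cdots\wedge dx^m\wedge dy^1\wedge\cdots\wedge dy^m$. In the
trivial bundle of rank $m$, take
\[
\nabla=d,\qquad s^j=y^j+\sqrt{-1}\,\epsilon_jx^j,\qquad \sigma_j=\bar s^j/|s|^2,
\]
where $\epsilon_j=\pm1$ and there is no sum over $j$. Then
\[
\int_{\partial\mathbb B}\Pi(\nabla,s,\sigma)=(2\pi)^m\epsilon_1\cdots\epsilon_m .
\]
\end{lem}

\begin{proof}
Since $\Omega=0$ and $|s|=r$ on $\partial\mathbb B$, the restriction of $\Pi$ to
$\partial\mathbb B$ is that of $\frac12r^{-2m}D(\Upsilon_0^{m-1},\Xi_0)$, where
\[
(\Upsilon_0)_i^j=d\bar s^i\wedge ds^j,\qquad
(\Xi_0)_i^j=\bar s^ids^j-s^jd\bar s^i .
\]
These forms are smooth on $\mathbb B$, with $d\Upsilon_0=0$ and
$d\Xi_0=2\Upsilon_0$. By Stokes' theorem the integral equals
$r^{-2m}\int_{\mathbb B}\det\Upsilon_0$. The $m!$ terms of this determinant are
equal, because the $ds^j$ anticommute. Therefore
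\[
\det\Upsilon_0=m!\prod_{j=1}^md\bar s^j\wedge ds^j
=m!\prod_{j=1}^m\big(-2\sqrt{-1}\,\epsilon_j\,dx^j\wedge dy^j\big)
=m!\,2^m\epsilon_1\cdots\epsilon_m\,dx\,dy .
\]
In the last step $(-\sqrt{-1})^m=(-1)^n$ cancels the reordering sign
$(-1)^{m(m-1)/2}=(-1)^n$. The volume of $\mathbb B$ is $\pi^mr^{2m}/m!$, and the
lemma follows.
\end{proof}

\section{The intrinsic formula on Finsler manifolds}

From now on $(M,F)$ is as in Theorem \ref{main}, and $m=2n$.

\subsection{Notation from Finsler geometry}
Our reference is \cite[Chapters 1--3]{BCS}. Oriented coordinates $(x^i)$ on $M$
induce coordinates $(x^i,y^i)$ on $\pi:TM\to M$, and we orient $TM$ by $dx\,dy$.
The bundle $SM=\{F=1\}$ and its fibres are oriented as the boundaries of
$DM=\{F\le1\}$ and its fibres. As $m$ is even, $\int_{SM}=\int_M\int_{SM/M}$.

Let $TM_o$ be the complement of the zero section, and put
$g_{ij}=\frac12[F^2]_{y^iy^j}$. The Chern connection $\nabla^{\Ch}$ is a
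connection on $\pi^*TM$ over $TM_o$. Its matrix in the coordinate frame satisfies
\begin{equation}\label{str}
\varpi_i^j=\Gamma^j_{ik}(x,y)\,dx^k,\qquad
dg_{ij}=g_{ik}\varpi_j^k+g_{jk}\varpi_i^k+2A_{ijk}\frac{\delta y^k}{F}.
\end{equation}
Here the $\Gamma^j_{ik}$ are positively homogeneous of degree zero in $y$,
$\delta y^j=dy^j+y^i\varpi_i^j$, and the Cartan tensor $A_{ijk}$ is symmetric with
$y^jA_{ijk}=0$. The curvature is $R+P$, where the $R_i^j$ are combinations of the
forms $dx^k\wedge dx^l$ and
\begin{equation}\label{P}
P_i^j=\frac{\partial\Gamma^j_{ik}}{\partial y^l}\,\delta y^l\wedge dx^k .
\end{equation}
By homogeneity, $\varpi$ and $P$ are pulled back from $SM$ by the radial
projection $TM_o\to SM$.

Let $\hat Y$ be the tautological section of $\pi^*TM$, with components $y^j$. Put
$\be=\hat Y/F$, and let $\omega$ be the Hilbert form, the section of $\pi^*T^*M$
with components $F_{y^i}=g_{ij}y^j/F$. Then $\omega(\be)=1$. The forms in Theorem
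\ref{main} are
\begin{equation}\label{UXF}
\Upsilon_i^j=(\nabla^{\Ch}\omega)_i\wedge(\nabla^{\Ch}\be)^j,\qquad
\Xi_i^j=F_{y^i}(\nabla^{\Ch}\be)^j-\frac{y^j}{F}(\nabla^{\Ch}\omega)_i .
\end{equation}
They are the forms \eqref{UX} of the triple $(\nabla^{\Ch},\be,\omega)$.

By definition $(\nabla^{\Ch}\hat Y)^j=\delta y^j$. Contracting the second equation
in \eqref{str} with $y^j$ gives
$(\nabla^{\Ch}(F\omega))_i=g_{ik}\delta y^k$, and contracting it with $y^iy^j$
gives $dF=F_{y^i}\delta y^i$. Thus, on $SM$,
\begin{equation}\label{vert}
(\nabla^{\Ch}\be)^j=\delta y^j,\qquad
(\nabla^{\Ch}\omega)_i=g_{ik}\delta y^k,\qquad F_{y^i}\delta y^i=0 .
\end{equation}

We write $\equiv$ for equality of two-forms modulo combinations of the
$dx^k\wedge dx^l$. For example,
$P_i^j\equiv d\varpi_i^j=d\Gamma^j_{ik}\wedge dx^k$. A product of $m+1$ of the
$dx^k$ is zero, which gives a second rule.
\begin{itemize}
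\item[(B)] If all entries of all arguments of $D$ lie in the ideal generated by
the $dx^k$, then congruent two-forms may be substituted for each other in $D$.
\end{itemize}

\subsection{Proof of the formula}
We first identify the two parts of \eqref{GBC}. Let
$\Pi^{\Ch}=\Pi(\nabla^{\Ch},\be,\omega)$, regarded as a form on $SM$.

\begin{lem}\label{count}
One has
\[
\Pi^{\Ch}=\sum_{k=1}^n(-1)^kC_{2n}^{2k}C_{2k-1}^{k-1}\,
D(R^k,P^{2n-2k},\Upsilon^{k-1},\Xi).
\]
\end{lem}

\begin{proof}
Substitute $\Omega=R+P$ in \eqref{Pi}. By \eqref{P} and \eqref{vert}, the term
$D(R^a,P^{m-k-a},\Upsilon^{k-1},\Xi)$ has degree $m+a-k$ in the $dx^i$ and degree
$m-1+k-a$ in the $\delta y^i$. The first degree cannot exceed $m$. The second
cannot exceed $m-1$, because of the relation $F_{y^i}\delta y^i=0$. So only the
terms with $a=k$ survive, and then $k\le n$. Their coefficient is $(-1)^k$ times
\[
\frac12C_{2n}^kC_{2n-k}^k=\frac{(2n)!}{2\,k!\,k!\,(2n-2k)!}
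=C_{2n}^{2k}C_{2k-1}^{k-1}.\qedhere
\]
\end{proof}

For a connection $\nabla^{\rm a}$ on $TM\to M$, put
$\theta=\nabla^{\Ch}-\pi^*\nabla^{\rm a}$. This is a globally defined
endomorphism-valued one-form on $TM_o$, pulled back from $SM$. In coordinates
$\theta=\varpi-\vartheta$, where $\vartheta$ is the matrix of $\nabla^{\rm a}$.

\begin{lem}\label{fibre}
Over every coordinate chart of $M$,
\[
\int_{SM/M}D(P^{m-1},\varpi)=\int_{SM/M}D(P^{m-1},\theta).
\]
In particular, the left side is a global form on $M$.
\end{lem}

\begin{proof}
By (B), the difference $D(P^{m-1},\vartheta)$ of the integrands is a sum of terms
\[
u(x)\,dx^1\wedge\cdots\wedge dx^m\wedge d\Gamma_1\wedge\cdots\wedge d\Gamma_{m-1},
\]
where each $\Gamma_a$ is one of the functions $\Gamma^j_{ik}$. The form
$d\Gamma_1\wedge\cdots\wedge d\Gamma_{m-1}$ is exact on each fibre of $SM$, so its
integral over the fibre is zero.
\end{proof}

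We now choose $\nabla^{\rm a}$. Take a Morse function $f$ on $M$. By the Morse
lemma, each critical point $p$ is the origin of an oriented chart in which
$f=f(p)+\frac12\sum_j\epsilon_j(p)(x^j)^2$, with $\epsilon_j(p)=\pm1$. Let $h$ be
a Riemannian metric that equals $\sum_j(dx^j)^2$ near each $p$, and let
$\nabla^{\rm a}$ be its Levi-Civita connection. The $h$-gradient $X$ of $f$ equals
$\sum_j\epsilon_j(p)x^j\partial/\partial x^j$ near $p$. So the Poincar\'e-Hopf
theorem reads
\begin{equation}\label{PH}
\chi(M)=\sum_p\epsilon_1(p)\cdots\epsilon_m(p)
\end{equation}
(see \cite{Mi1,Mi2} for these facts).

\begin{lem}\label{stokes}
With this choice of $\nabla^{\rm a}$,
\[
\int_{SM}\big(\Pi^{\Ch}+D(P^{m-1},\theta)\big)=(2\pi)^m\chi(M).
\]
\end{lem}

\begin{proof}
Let $\rho:TM\to[0,1]$ be smooth, with $\rho=0$ where $F\le1/4$ and $\rho=1$ where
$F\ge1/2$. On the bundle $E=\pi^*TM\otimes\mathbb C$ over $TM$, consider
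\[
\nabla=\pi^*\nabla^{\rm a}+\rho\theta,\qquad
s=\hat Y+\sqrt{-1}\,(1-\rho)\,\pi^*X,\qquad
\tau=(1-\rho)\,h(\bar s,\cdot)+\rho\,\omega,
\]
where $h$ and $\omega$ are extended complex linearly. The zero set $Z$ of $s$
consists of the points $(p,0)$ with $X(p)=0$. Outside $Z$,
\[
{\rm Re}\,\tau(s)=(1-\rho)|s|_h^2+\rho F>0 .
\]
So $\sigma=\tau/\tau(s)$ is defined on $TM\setminus Z$ and satisfies
$\sigma(s)=1$. We claim that
\[
\Psi=\Pi(\nabla,s,\sigma)+\rho^mD(P^{m-1},\theta)
\]
is a closed form on $TM\setminus Z$.

The matrix $\vartheta+\rho\theta$ of $\nabla$ involves only the differentials
$dx^k$. Hence its curvature satisfies
$\Omega\equiv d(\rho\theta)\equiv\rho P+d\rho\wedge\theta$. By (B) and
$d\rho\wedge d\rho=0$,
\[
\det\Omega=\rho^m\det P+m\rho^{m-1}d\rho\wedge D(P^{m-1},\theta).
\]
The forms $\det P$ and $dD(P^{m-1},\theta)$ vanish, since they have degree $2m$
and are pulled back from $SM$, which has dimension $2m-1$. Therefore
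\[
\det\Omega=d\big(\rho^mD(P^{m-1},\theta)\big),
\]
both sides being zero near the zero section. The claim now follows from Lemma
\ref{trans}.

On $SM$ we have $\rho=1$ and $(\nabla,s,\sigma)=(\nabla^{\Ch},\be,\omega)$, so
$\Psi$ restricts to $\Pi^{\Ch}+D(P^{m-1},\theta)$. On a small coordinate ball
$\mathbb B_p$ centred at $(p,0)\in Z$ we have $\rho=0$, and $(\nabla,s,\sigma)$ is
exactly the triple of Lemma \ref{local}. Apply Stokes' theorem to $DM$ with the
interiors of these balls removed. By Lemma \ref{local} and \eqref{PH},
\[
\int_{SM}\Psi=\sum_p\int_{\partial\mathbb B_p}\Psi
=(2\pi)^m\sum_p\epsilon_1(p)\cdots\epsilon_m(p)=(2\pi)^m\chi(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{D} and Lemmas \ref{count} and \ref{fibre}, the expression \eqref{GBC} is
the global form
\[
e(TM,\nabla^{\Ch})=\frac1{(2\pi)^m}\int_{SM/M}
\big(\Pi^{\Ch}+D(P^{m-1},\theta)\big).
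\]
By Lemma \ref{stokes}, its integral over $M$ is $\chi(M)$.
\end{proof}

\section{Round spheres and the binomial coefficient}

For a Riemannian metric $P=0$, and only the term $k=n$ of \eqref{GBC} remains. On
round spheres we compute it directly, without using Theorem \ref{main}.

\begin{prop}\label{sphere}
For the unit sphere $M=S^{2n}$, the integral of \eqref{GBC} is $2$. If
$C_{2k-1}^{k-1}$ is replaced by $C_{2k-2}^{k-1}$, the integral becomes
$2n/(2n-1)$.
\end{prop}

\begin{proof}
Use an oriented orthonormal frame with last vector $\be$, and let $\xi^i$ be the
dual horizontal one-forms. For $a<2n$ put
$\eta^a=(\nabla^{\Ch}\be)^a=(\nabla^{\Ch}\omega)_a$, and put $\eta^{2n}=dF$. Then
\[
R_i^j=-\xi^i\wedge\xi^j,\qquad \Upsilon_a^b=\eta^a\wedge\eta^b,\qquad
\Xi_{2n}^a=-\Xi_a^{2n}=\eta^a\qquad(a,b<2n),
\]
and the other entries of $\Upsilon$ and $\Xi$ are zero. The volume form $dv$ of
$SM$ is determined by
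$dF\wedge dv=\xi^1\cdots\xi^{2n}\eta^1\cdots\eta^{2n}$ along $SM$.

Consider the sum $(2n)!\,D(R^n,\Upsilon^{n-1},\Xi)$ given by \eqref{D}. A term is
nonzero exactly when $(i_1,\ldots,i_{2n})$ and $(j_1,\ldots,j_{2n})$ are
permutations, $\{j_1,\ldots,j_n\}=\{i_{n+1},\ldots,i_{2n}\}$, and
$2n\in\{i_{2n},j_{2n}\}$. The first two conditions allow $(2n)!\,(n!)^2$ terms,
and the third selects a fraction $1/n$ of them. The product of $dF$ with such a
term is
\[
(-1)^n\delta^{i_1\ldots i_{2n}}_{j_1\ldots j_{2n}}\,
\xi^{i_1}\xi^{j_1}\cdots\xi^{i_n}\xi^{j_n}\,
\eta^{i_{n+1}}\eta^{j_{n+1}}\cdots\eta^{i_{2n}}\eta^{j_{2n}}
\qquad\text{(no sum)}.
\]
This expression is unchanged by permuting the $j$'s within either half. So we may
take $(j_1,\ldots,j_{2n})=(i_{n+1},\ldots,i_{2n},i_1,\ldots,i_n)$. Then
$\delta=(-1)^n$, and $n$ transpositions put the $\eta$'s in the same order as the
$\xi$'s. The expression therefore equals $(-1)^ndF\wedge dv$, and
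\[
D(R^n,\Upsilon^{n-1},\Xi)=(-1)^nn!\,(n-1)!\,dv .
\]
Since
$\int_{SM}dv={\rm Vol}(S^{2n})\,{\rm Vol}(S^{2n-1})=2(2\pi)^{2n}/(2n-1)!$, we get
\[
\int_Me(TM,\nabla^{\Ch})=C_{2n-1}^{n-1}\,\frac{2\,n!\,(n-1)!}{(2n-1)!}=2 .
\]
The second assertion follows from $C_{2n-2}^{n-1}/C_{2n-1}^{n-1}=n/(2n-1)$.
\end{proof}

\begin{remark}
The discrepancy arises as follows. In the notation of \cite[Lemma 3]{FL}, the
$k$-th integrand is $C_{2n}^{2k}$ times
\[
{\rm tr}_s\big[c(\be)\,c(\nabla^{\Ch}\be)^{2k-1}
(R^\natural)^k(P^\natural)^{2n-2k}\big].
\]
Here $c(\nabla^{\Ch}\be)=a-b$, where $a$ is exterior multiplication by
$\nabla^{\Ch}\omega$ and $b$ is contraction with $\nabla^{\Ch}\be$. These two
one-form-valued operators commute. The monomials of $(a-b)^{2k-1}$ that contribute
are $a^kb^{k-1}$ and $a^{k-1}b^k$, and each occurs
\[
C_{2k-1}^{k-1}=C_{2k-2}^{k-1}+C_{2k-2}^{k}
\]
times. The computation in \cite{FL} splits off one factor $a-b$ and keeps only the
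middle term of $(a-b)^{2k-2}$. This loses the summand $C_{2k-2}^k$, which vanishes
only for $k=1$. Restoring it turns their formula into \eqref{GBC}.
\end{remark}

\end{document}
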